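\documentclass[a4paper,11pt,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\newcommand{\uu}[1]{\underline{\underline{#1}}}
\newcommand{\uucd}{\mathop{\uu{\mathrm{cd}}}}
\newcommand{\uugd}{\mathop{\uu{\mathrm{gd}}}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\OFG}{\mathcal{O}_{\frakF}G}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof of the Eilenberg--Ganea Phenomenon for
Virtually Cyclic Stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fluch and Leary found right-angled Coxeter groups whose Bredon cohomological
and geometric dimensions, for the family of virtually cyclic subgroups, are $2$
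and $3$ respectively. We give a short proof of their theorem, in which every
lower bound is read off from the sets of Coxeter generators that generate
virtually cyclic groups.
\end{abstract}

\section{Introduction and Preliminaries}

Let $G$ be a discrete group and let $\frakF$ be a \emph{family} in $G$, that
is, a non-empty set of subgroups which contains all subgroups and all
conjugates of its members. A $G$-CW-complex $X$ is a \emph{model for
$E_\frakF G$} if $X^H$ is contractible for every $H\in\frakF$ and empty for
every other subgroup $H$. The least dimension of a model is the \emph{Bredon
geometric dimension} $\gd_\frakF G$.

The algebraic counterpart is defined using the category $\OFG$ of $G$-sets
$G/H$, $H\in\frakF$, and $G$-maps. An \emph{$\OFG$-module} is a contravariant
functor from $\OFG$ to abelian groups, and exactness is tested object by
object. For $H\in\frakF$ let $P_H$ be the module whose value at $G/J$ is the
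free abelian group on the fixed set $(G/H)^J$. The projective modules are the
direct summands of direct sums of modules $P_H$. The \emph{Bredon cohomological
dimension} $\cd_\frakF G$ is the projective dimension $\pd\underline\Z$ of the
constant module $\underline\Z$; see~\cite{luck}. For all $G$ and $\frakF$ one
has
\begin{equation}\label{eq:LM}
  \cd_\frakF G\leq\gd_\frakF G\leq\max\{3,\cd_\frakF G\}
\end{equation}
by L\"uck and Meintrup~\cite[Theorem~0.1]{lm}. When $\frakF$ consists of the
virtually cyclic subgroups we write $\uu EG$, $\uugd G$ and $\uucd G$.

\medskip

For the trivial family, \eqref{eq:LM} goes back to Eilenberg and
Ganea~\cite{eg}, and the question whether the two dimensions can differ bears
their names. (A group for which they do has recently been announced
in~\cite{openai}.) Brady, Leary and Nucinkis~\cite{bln} showed that they can
differ for the family of finite subgroups. Fluch and Leary~\cite{fl} then
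settled the case of virtually cyclic subgroups as follows.

\begin{maintheorem}[Fluch--Leary]
  Suppose that the nerve $L$ of a right-angled Coxeter system $(W,S)$ is
  $2$-dimensional and acyclic, and that no contractible $2$-complex contains a
  copy of $L$.
  \begin{itemize}
  \item For word hyperbolic $W$ we have $\uucd W=2$ and $\uugd W=3$.
  \item For all other $W$ we have $\uucd W=\uugd W\geq3$.
  \end{itemize}
\end{maintheorem}

Word hyperbolic examples are given in~\cite{bln}. S\'anchez
Salda\~na~\cite{ss} has used the theorem as input for further examples.

The proof in~\cite{fl} studies the union of the fixed sets of the generators in
a model for $\uu EW$. Its homotopy type is found first in the Davis complex, by
convexity and nearest point projection, and is then followed through a coning
construction. The two lower bounds for $\uucd W$ come from separate cohomology
computations for quotients of classifying spaces, one for $\Z^2$ and one for
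word hyperbolic groups.

We need none of these steps. A set of generators has a common fixed point in a
model exactly when it generates a virtually cyclic group, and this can be seen
by inspecting $L$ (Lemma~\ref{lem:special}). The nerve theorem therefore
identifies the union of the fixed sets directly, in any model. An algebraic
form of the same observation (Lemma~\ref{lem:helly}) gives both lower bounds
for $\uucd W$.

Nerves of fixed sets and Helly's theorem were used to prove fixed point
theorems by Farb~\cite{farb} and, for Coxeter groups, by
Barnhill~\cite{barnhill}; Lemma~\ref{lem:helly} carries their idea over to
projective resolutions. The plan of using the fixed sets of the generators to
embed $L$ in a contractible $2$-complex is that of~\cite{fl}, which builds
on~\cite{bln}. For the upper bound on $\uucd W$ we claim no new idea. As
in~\cite{fl}, it combines the singular set of~\cite{bln} with the cones of
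Juan-Pineda and Leary~\cite{jpl}; we merge the two into one complex and verify
its properties directly.

Section~\ref{sec:non-hyp} treats groups that are not word hyperbolic.
Theorems~\ref{thm:gd} and~\ref{thm:cd} together cover the word hyperbolic case.

\section{Coxeter Groups and the Davis Complex}
\label{sec:coxeter}

Throughout, $(W,S)$ is a right-angled Coxeter system with nerve $L$. Thus $L$
is a finite flag complex with vertex set $S$, and $W$ is generated by $S$
subject to the relations that each generator is an involution and that adjacent
generators commute. For $T\subset S$ the subgroup $W_T=\langle T\rangle$ is the
right-angled Coxeter group of the full subcomplex on $T$. It is finite exactly
when $T$ is empty or a simplex of $L$.

A \emph{non-edge} is a pair of distinct, non-adjacent generators. A
\emph{square} is a $4$-element subset of $S$ which is the union of two
non-edges and contains no third one. The \emph{Davis complex} $\Sigma$ is the
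simplicial complex of chains of cosets $wW_T$ with $W_T$ finite, ordered by
inclusion. We use two standard facts from~\cite[Chapter~12]{davis}: the group
$W$ is word hyperbolic if and only if $S$ contains no square, and $\Sigma$ is a
model for the family of finite subgroups of $W$.

\begin{lemma}\label{lem:special}
  The group $W_T$ is virtually cyclic if and only if $T$ contains at most one
  non-edge.
\end{lemma}

\begin{proof}
  With no non-edge $W_T$ is finite, and with exactly one it is the product of
  $D_\infty$ and a finite group. If $T$ contains distinct non-edges $\{s,t\}$
  and $\{s,u\}$, then $W_T$ contains $\langle s\rangle*\langle t,u\rangle$, and
  hence a free group of rank two. If $T$ contains two non-edges but no two that
  meet, then it contains a square, so $W_T$ contains $D_\infty\times D_\infty$.
\end{proof}

\section{The Non-Hyperbolic Case}
\label{sec:non-hyp}

\begin{lemma}\label{lem:helly}
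  Let $\frakF$ be a family in a group $G$ and let $T\subset G$ have $n+1$
  elements. If every proper subset of $T$ generates a member of $\frakF$ but
  $T$ does not, then $\cd_\frakF G\geq n$.
\end{lemma}

\begin{proof}
  Order $T$. To an $\OFG$-module $M$ associate the chain complex $K(M)$ with
  \begin{equation*}
    K_q(M)=\bigoplus_{U\subsetneq T,\ |U|=q}M(G/\langle U\rangle),
  \end{equation*}
  whose differential is the alternating sum of the maps induced by the
  projections $G/\langle U\setminus\{u\}\rangle\to G/\langle U\rangle$. The
  functor $K$ is exact and preserves direct sums. The complex
  $K(\underline\Z)$ is the augmented chain complex of the boundary of an
  $n$-simplex, with degrees raised by one. Hence $H_nK(\underline\Z)=\Z$, and
  it suffices to show that $H_qK(M)=0$ whenever $q>\pd M$.

  Let $H\in\frakF$. For $x\in G/H$ the set $T_x=\{t\in T\mid tx=x\}$ is a
  proper subset of $T$, because the stabiliser of $x$ lies in $\frakF$. The
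  complex $K(P_H)$ has as a basis the pairs $(x,U)$ with $U\subset T_x$. It is
  therefore the direct sum over $x$ of the augmented chain complexes of the
  simplices $T_x$, again with degrees raised by one. Such a summand is exact
  unless $T_x$ is empty, in which case it is concentrated in degree $0$. This
  proves the claim for $P_H$, and so for all projective modules. In general, an
  exact sequence $0\to M'\to P\to M\to0$ with $P$ projective embeds $H_qK(M)$
  in $H_{q-1}K(M')$ for $q>0$, and the claim follows by induction on $\pd M$.
\end{proof}

If $W$ is not word hyperbolic, then $S$ contains a square $T$. It has two
non-edges and each of its proper subsets has at most one, so
Lemmas~\ref{lem:special} and~\ref{lem:helly} give $\uucd W\geq3$.
By~\eqref{eq:LM} it follows that $\uugd W=\uucd W$, which is the second part of
the Main Theorem.

\section{The Geometric Dimension in the Hyperbolic Case}

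Let $N\supset L$ be the simplicial complex whose simplices are the non-empty
sets $T\subset S$ with $W_T$ virtually cyclic.

\begin{lemma}\label{lem:collapse}
  If $W$ is word hyperbolic, then $N$ collapses onto a subcomplex $B$ which
  consists of $L$ and some additional edges.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:special}, each simplex of $N$ outside $L$ contains exactly
  one non-edge. Given a non-edge $e$, let $\Delta_e$ consist of $e$ and all
  generators adjacent to both elements of $e$. Every simplex of $N$ containing
  $e$ lies in $\Delta_e$. Moreover $\Delta_e$ is itself a simplex of $N$, since
  a second non-edge in it would form a square with $e$.

  So if $\Delta_e\neq e$, then $e$ is a free face of $\Delta_e$, and the
  corresponding collapse deletes just the simplices containing $e$. Different
  non-edges delete disjoint sets of simplices, so we may perform all these
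  collapses. What remains is $L$ together with those $e$ for which
  $\Delta_e=e$.
\end{proof}

We now use two textbook results. The \emph{nerve theorem} says that if a
CW-complex is covered by finitely many subcomplexes, and every non-empty
intersection of these is contractible, then it is homotopy equivalent to the
nerve of the cover; see for instance~\cite[Theorem~D]{bkrr}. The \emph{gluing
lemma} says that if $(X,A)$ is a CW-pair and $g\colon A\to B$ is a cellular
homotopy equivalence, then $X\cup_gB$ is homotopy equivalent to $X$;
see~\cite[Section~4.1]{geoghegan}.

\begin{theorem}\label{thm:gd}
  Suppose that $W$ is word hyperbolic and that $L$ is $2$-dimensional and
  embeds in no contractible $2$-complex. Then $\uugd W\geq3$.
\end{theorem}

\begin{proof}
  Suppose that $X$ is a model for $\uu EW$ of dimension at most $2$, and let
  $A=\bigcup_{s\in S}X^s$. For non-empty $T\subset S$ the subcomplex
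  $\bigcap_{s\in T}X^s=X^{W_T}$ is contractible if $T$ is a simplex of $N$ and
  is empty otherwise. Thus $A\simeq N\simeq B$ by the nerve theorem and
  Lemma~\ref{lem:collapse}. Choose a cellular homotopy equivalence
  $g\colon A\to B$. The CW-complex $X\cup_gB$ contains $L$, and it is
  $2$-dimensional because its cells are those of $B$ and of $X\setminus A$. By
  the gluing lemma it is contractible, contrary to the hypothesis on $L$.
\end{proof}

\begin{remark}
  For connected $L$ we see that $A$ is homotopy equivalent to the wedge of $L$
  with one circle for each non-edge whose elements have no common neighbour.
  Lemma~4 in the arXiv version of~\cite{fl} lists circles for the remaining
  non-edges too, but the number of circles plays no role in either proof.
\end{remark}

\section{The Cohomological Dimension}

Let $\Sigma'$ be the full subcomplex of $\Sigma$ on the cosets $wW_T$ with
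$T\neq\emptyset$. This is the singular set used in~\cite{bln}. Its dimension is
that of $L$.

\begin{lemma}\label{lem:singular}
  If $L$ is acyclic, then the fixed set in $\Sigma'$ of every finite subgroup
  of $W$ is acyclic, and in particular non-empty and connected.
\end{lemma}

\begin{proof}
  The vertices $wW_\emptyset$ of $\Sigma$ are pairwise non-adjacent, they are
  permuted freely by $W$, and the link of each is the barycentric subdivision
  of $L$. So $\Sigma$ arises from $\Sigma'$ by coning off copies of $L$, and
  all the added points have trivial stabiliser. Hence $H_*(\Sigma,\Sigma')=0$
  and $\Sigma'$ is acyclic, while a non-trivial finite subgroup has the same
  contractible fixed set in $\Sigma'$ as in $\Sigma$.
\end{proof}

Two standard facts about infinite virtually cyclic groups are needed. Such a
group maps onto $\Z$ or $D_\infty$ with finite
kernel~\cite[Theorem~5.12]{sw}, so it acts on a simplicial line with finite
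stabilisers and without inversions. If it is a subgroup of a word hyperbolic
group, then it lies in a unique maximal virtually cyclic subgroup, namely the
stabiliser of its pair of limit points, and this subgroup is its own
normaliser; see~\cite{jpl} or~\cite[Section~3]{lw}.

\begin{theorem}\label{thm:cd}
  Suppose that $W$ is word hyperbolic but not virtually cyclic, and that $L$ is
  $2$-dimensional and acyclic. Then $\uucd W=2$.
\end{theorem}

\begin{proof}
  Choose $T\subset S$ minimal such that $W_T$ is not virtually cyclic. Then
  $|T|\geq3$ by Lemma~\ref{lem:special}, so $\uucd W\geq2$ by
  Lemma~\ref{lem:helly}.

  For the upper bound, let $V$ run through representatives of the conjugacy
  classes of maximal infinite virtually cyclic subgroups, and let $R_V$ be a
  line on which $V$ acts as above. By Lemma~\ref{lem:singular} there is a
  cellular $V$-map $R_V\to\Sigma'$: send one vertex in each orbit to a vertex
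  fixed by its stabiliser, then one edge in each orbit to an edge path fixed by
  its stabiliser, and extend equivariantly. Use these maps to attach the spaces
  $W\times_V\operatorname{Cone}(R_V)$ to $\Sigma'$. The result is a
  $2$-dimensional $W$-CW-complex $Y$. Since each $V$ is its own normaliser,
  every maximal infinite virtually cyclic subgroup is the stabiliser of exactly
  one cone point. All other points have finite stabilisers.

  Let $H\leq W$ be virtually cyclic. If $H$ is infinite, then it lies in
  exactly one maximal virtually cyclic subgroup, so $Y^H$ is a point. If $H$ is
  finite, then $Y^H$ is obtained from $(\Sigma')^H$ by attaching, for each cone
  point fixed by $H$, the cone on the fixed set of $H$ in the corresponding
  line. That fixed set is a vertex or the whole line, so the homology is
  unchanged and $Y^H$ is acyclic by Lemma~\ref{lem:singular}.

  Consequently the cellular chain complexes $W/H\mapsto C_*(Y^H)$ form a
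  resolution of $\underline\Z$ of length $2$. Its terms are projective, as each
  orbit of cells with stabiliser $J$ contributes a summand $P_J$. Thus
  $\uucd W\leq2$.
\end{proof}

Finally, let $W$ be a word hyperbolic group as in the Main Theorem.
Theorem~\ref{thm:gd} gives $\uugd W\geq3$. In particular $W$ is not virtually
cyclic, for otherwise a point would be a model for $\uu EW$. So $\uucd W=2$ by
Theorem~\ref{thm:cd}, and then $\uugd W=3$ by~\eqref{eq:LM}. This completes the
proof of the Main Theorem.

\end{document}
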